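\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{qlem}{Lemma}
\newtheorem*{qthm}{Theorem}
\theoremstyle{definition}\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\C}{C*}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\T}{T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finite stable rank and single generation]{Exact C*-algebras of finite stable rank containing the Jiang--Su algebra are singly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable unital C*-algebra of finite stable rank, whose quasitraces are traces, is singly generated if it contains the Jiang--Su algebra unitally. No comparison property is assumed. A relative version of this theorem covers every C*-algebra with an AF-action. We also construct a simple separable C*-algebra which contains a UHF algebra unitally and is not finitely generated.
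\end{abstract}
\maketitle

\section{Introduction}

The generator problem for C*-algebras is to decide which separable algebras are generated by one element. Thiel and Winter \cite{TW} showed that a separable unital algebra is singly generated if it absorbs the Jiang--Su algebra $\Z$ tensorially. Li, Niu, and Ruzicka \cite{LNR} reached the same conclusion for algebras with an AF-action (Definition \ref{D:AF} below), which include the Villadsen algebras of the first type. Both classes consist of algebras containing a unital copy of $\Z$ in a special position, and one may ask whether the position matters.

After the solution of the generator problem for II$_1$ factors \cite{OA}, Elliott, Li, and Niu \cite{ELN2} proved that it does not matter for algebras with strict comparison by tracial states. Other criteria involving comparison are given in \cite{BCC} and \cite{Ma}, and transformation group algebras are treated in \cite{ELN3}. Strict comparison, however, is the property that Villadsen algebras are known for lacking. What they do have is stable rank one \cite{EHT}.

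In this paper, we replace strict comparison by finiteness of the stable rank:
\begin{quote}
\emph{Let $A$ be a separable unital C*-algebra of finite stable rank whose quasitraces are traces. If $\Z$ embeds unitally into $A$, then $A$ is singly generated.}
\end{quote}
The condition on quasitraces is automatic for exact algebras \cite{H}, and $A$ need not be simple. Our main theorem (Theorem \ref{T:main}) allows one, in addition, to adjoin to $A$ countably many arbitrary elements commuting with a diffuse element of $A$. When $A$ is a simple AF algebra, this gives the main theorem of \cite{LNR}. The theorem of \cite{ELN2} is also a special case, and it extends to every finite radius of comparison (Corollary \ref{C:rc}).

The embedding of $\Z$ cannot be omitted: there is a simple unital AH algebra of stable rank at most three which is not singly generated \cite[Theorem 3.1 and Proposition 3.3]{ELN1}. Nor is the embedding sufficient by itself, even for simple algebras (Theorem \ref{T:ex}). We do not know whether either one of the two remaining hypotheses can be removed while the other is kept.

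As in \cite{ELN2}, we first approximate in the uniform trace norm and then store the error in the generator. Both steps must now be done without comparison. For the first, we show that finite stable rank forces strict comparison in the tracial sequence algebra, and we apply the theorem of \cite{ELN2} there. (A related result of Fu \cite{Fu} gives real rank zero of this sequence algebra for simple algebras of stable rank one.) For the second, we compress the error with a sparse left invertible matrix. Both steps rest on one general position statement, Lemma \ref{L:generic}.

Section \ref{S:def} contains the definitions and the standard facts that we use. The main theorem is proved in Section \ref{S:main}, and the example is constructed in Section \ref{S:ex}.

\section{Definitions}\label{S:def}

A unital subalgebra always shares the unit of the ambient algebra, and a quasitrace is a normalized $2$-quasitrace. Let $A$ be a unital C*-algebra. Its stable rank is at most $s$ if the left invertible columns are dense in $\M_{s,1}(A)$; equivalently, the right invertible rows are dense in $\M_{1,s}(A)$ \cite{Rie}. A rectangular matrix $V$ is an \emph{isometry} if $V^*V=1$. We write $x^{(k)}$ for the direct sum of $k$ copies of $x$.

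Tracial states $\tau\in\T(A)$ are extended to matrices without normalization, and
\begin{align*}
\|x\|_2=\sup_{\tau\in\T(A)}\tau(x^*x)^{1/2}.
\end{align*}
For a positive matrix $a$, we write $[a]$ for its Cuntz class and $d_\tau(a)=\lim_j\tau(a^{1/j})$. We say that $A$ has \emph{strict comparison} if $[a]\leq[b]$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in\T(A)$. Finally, $\chi_\eta$ is the continuous function which is $0$ on $[0,\eta/2]$, linear on $[\eta/2,\eta]$, and $1$ on $[\eta,\infty)$.

\begin{defn}[\cite{LNR}]\label{D:AF}
Let $B$ be a unital C*-algebra, $A\subseteq B$ a simple infinite-dimensional unital AF subalgebra, and $D\subseteq B$ a separable unital subalgebra. Let $V$ be the set of matrix units of a canonical inductive limit decomposition of $A$, and let $D_0$ be the commutative algebra generated by the diagonal ones. Then $B$ has an \emph{AF-action} if $B=\C(A,D)$, the algebra $D$ commutes with $D_0$, and $vDv^*\subseteq D$ for all $v\in V$.
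\end{defn}

A self-adjoint element $h\in A$ is \emph{diffuse} if its spectral measure with respect to each $\tau\in\T(A)$ has no atoms.

\begin{defn}\label{D:core}
A \emph{$\Z$-core} of a separable unital C*-algebra $B$ is a unital subalgebra $A$ such that
\begin{enumerate}
\item $\Z$ embeds unitally into $A$,
\item $A$ has finite stable rank,
\item every quasitrace on $A$ is a trace,
\item $B$ is generated by $A$ and a set of elements $x$, each of which satisfies $hx=xh'$ for some self-adjoint $h,h'\in A$ with $h$ diffuse. \label{Con:gen}
\end{enumerate}
The elements $h,h'$ may depend on $x$, and Condition \ref{Con:gen} is vacuous when $A=B$.
\end{defn}

A $\Z$-core has a tracial state. Indeed, a unital algebra without quasitraces has a properly infinite matrix algebra, and therefore has infinite stable rank \cite{BH,Rie}.

We use two standard facts about Cuntz comparison in a unital algebra $A$.
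\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $[a]\leq[b]$ and $\eta>0$, there is a matrix $v$ such that $v^*v=(a-\eta)_+$ and $vv^*$ is in the hereditary subalgebra generated by $b$ \cite[Proposition 2.4]{R92}. In stable rank one, $\eta=0$ is allowed \cite[Theorem 3]{CEI}. In particular, for any $A$, if $b\in\M_m(A)_+$ and $n[1]\leq[b]$, then $\overline{b\M_{m,n}(A)}$ contains an isometry.
\item\label{C2} Suppose that the quasitraces of $A$ are traces. Let $n,s\geq1$ be integers, and let $c$ be a full positive matrix with $d_\tau(c)>n$ for all $\tau\in\T(A)$. Then $(kn+s)[1]\leq k[c]$ for some $k\geq1$.
\end{enumerate}
To see \ref{C2}, recall that every normalized dimension function dominates a normalized lower semicontinuous one, which is induced by a quasitrace \cite{BH,R92}. So \cite[Proposition 2.1]{OPR} gives $(k+1)n[1]\leq k[c]$ for some $k$, and we multiply this inequality by $s$.

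The following properties of $\Z$ can be found in \cite{JS,R04,RW}. It is simple and nuclear, has stable rank one and strict comparison, and has a unique tracial state, whose dimension function we denote by $d$. It contains a positive element whose spectral measure is Lebesgue measure on $[0,1]$, so $d$ takes every value in $[0,1]$ on $\Z_+$. One has $\Z\cong\Z\otimes\Z$, and the dimension drop algebra $\Z_{2^\infty,3^\infty}$ embeds unitally into $\Z$. For each $r$, there are completely positive contractive order zero maps $\phi\colon\M_r\to\Z$ with the trace of $\phi(1)$ arbitrarily close to $1$.

By strict comparison and \ref{C1}, for each integer $R\geq2$ there are $f\in\Z_+$ and $u_1,\dotsc,u_R\in\overline{\Z f}$ such that
\begin{align*}
d(f)=\frac2R,\qquad\sum_{j=1}^Ru_ju_j^*=1.
\end{align*}
We call $(f;u_1,\dotsc,u_R)$ an \emph{$R$-frame}. Note that $d(u_ju_j^*)\leq2/R$.

\begin{lemm}\label{L:AF}
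Every C*-algebra with an AF-action has a $\Z$-core.
\end{lemm}

\begin{proof}
The AF algebra $A$ of Definition \ref{D:AF} is nuclear, has stable rank one, and contains $\Z$ unitally \cite{JS}. The commutative AF algebra $D_0$ is generated by a self-adjoint element $h$. If the $i$th stage of $A$ is $\bigoplus_j\M_{n_{i,j}}$, then its diagonal matrix units partition the spectrum of $h$ into sets of measure at most $1/\min_jn_{i,j}$, for every trace. This bound tends to zero because $A$ is simple and infinite-dimensional. Thus $h$ is diffuse, and $hx=xh$ for all $x\in D$.
\end{proof}

\begin{lemm}\label{L:tensor}
If $B$ has a $\Z$-core and $C$ is separable and unital, then every C*-tensor product $B\otimes C$ has a $\Z$-core.
\end{lemm}

\begin{proof}
A $\Z$-core $A$ of $B$ contains a diffuse element $h$, since $\Z$ does. As $h\otimes1$ commutes with $1\otimes C$, the algebra $A\otimes1$ is a $\Z$-core of $B\otimes C$.
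\end{proof}

\section{A Generator for an Algebra with a $\Z$-core}\label{S:main}

Throughout this section, $A$ is a $\Z$-core of $B$, and $s$ is the stable rank of $A$. We fix a unital copy of $\Z\otimes\Z_{2^\infty,3^\infty}$ in $A$, and from now on $\Z$ denotes its first tensor factor.

\subsection{Preliminary Lemmas}

We first measure how much room is needed to store a subset of $B$. The idea goes back to the matrix constructions of Olsen and Zame \cite{OZ} and to Shen's invariant for II$_1$ factors \cite{Sh}. Define the \emph{area} of $F\subseteq B$ by
\begin{align*}
\alpha(F)=\inf\sum_ld(f_l)d(g_l)\in[0,\infty],
\end{align*}
where the infimum is over all finite families $f_l,g_l\in\Z_+$ for which there are $x_l\in\overline{f_lBg_l}$ with $F\subseteq\C(\Z,\{x_l\})$. The area of an element, or of a matrix, is the area of its set of entries. Clearly,
\begin{align}\label{E:subadd}
\alpha\big(\C(\Z,F,F')\big)\leq\alpha(F)+\alpha(F').
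\end{align}

We shall move elements from one corner to another as follows. Let $v,v'$ be matrices over a unital subalgebra $C\subseteq B$, put $f=v^*v$ and $g=v'^*v'$, and let $x\in\overline{f\M_{m,n}(B)g}$. Set $v_t=v(f+t)^{-1/2}$ and $v'_t=v'(g+t)^{-1/2}$. The polar decompositions of $v$ and $v'$ give the norm limits
\begin{align}\label{E:move}
x':=\lim_{t\downarrow0}v_txv_t'^*,\qquad x=\lim_{t\downarrow0}v_t^*x'v'_t.
\end{align}
Thus the entries of $x$ and those of $x'$ generate the same algebra together with $C$. The matrix $x'$ is supported by $vv^*$ on the left and by $v'v'^*$ on the right. It is positive if $x$ is positive and $v=v'$.

\begin{lem}\label{L:pack}
If $e\in\Z_+$ and $\alpha(F)<d(e)^2$, then $F\subseteq\C(\Z,w)$ for some $w\in\overline{eBe}$.
\end{lem}

\begin{proof}
Choose $f_l,g_l,x_l$ as above with $\sum_ld(f_l)d(g_l)<d(e)^2$. For an integer $r$, put
\begin{align*}
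m_l=\lfloor rd(f_l)\rfloor+1,\qquad n_l=\lfloor rd(g_l)\rfloor+1,\qquad M=\lceil rd(e)\rceil-1.
\end{align*}
Take $r$ so large that $\sum_lm_ln_l\leq M^2$, and take $f\in\Z_+$ with $d(f)=1/r$. Strict comparison in $\Z$ gives $[f_l]\leq m_l[f]$, $[g_l]\leq n_l[f]$, and $M[f]\leq[e]$. Using \ref{C1} in $\Z$ and Equation \eqref{E:move}, move each $x_l$ to an $m_l\times n_l$ matrix over $\overline{fBf}$. Arrange all the resulting entries in a single $M\times M$ matrix over $\overline{fBf}$, and move this matrix to an element $w\in\overline{eBe}$.
\end{proof}

Let $\mathcal N$ be the set of $x\in B$ such that, for every $\eps>0$, there is $y\in B$ with $\|x-y\|<\eps$ and $\alpha(y)<\eps$.

\begin{lem}\label{L:null}
The set $\mathcal N$ is a C*-subalgebra of $B$, and $\alpha(\mathcal N)=0$.
\end{lem}

\begin{proof}
The first assertion follows from Equation \eqref{E:subadd}. Let $e\in\Z_+$ be nonzero, and choose nonzero mutually orthogonal positive elements $e_1,e_2,\dotsc$ of $\overline{e\Z e}$. Let $(x_i)$ list a countable dense subset of $\mathcal N$, with each term repeated infinitely often. By Lemma \ref{L:pack}, there are contractions $w_i\in\overline{e_iBe_i}$ such that $x_i$ is within $1/i$ of $\C(\Z,w_i)$. Put $w=\sum_i2^{-i}w_i\in\overline{eBe}$. Since $e_i^{1/j}w\to2^{-i}w_i$ as $j\to\infty$, we have $\mathcal N\subseteq\C(\Z,w)$. Hence $\alpha(\mathcal N)\leq d(e)^2$, which can be made arbitrarily small.
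\end{proof}

To pass from area zero to a single generator, we use the following case of \cite[Lemma 3.4]{TW}.

\begin{qlem}[Thiel and Winter]
There are a positive element $x\in\Z\otimes\Z_{2^\infty,3^\infty}$ and orthogonal full positive elements $y,z\in\Z_{2^\infty,3^\infty}$ such that $x$ and $1\otimes y$ generate $\Z\otimes\Z_{2^\infty,3^\infty}$.
\end{qlem}

\begin{lem}\label{L:single}
If $\mathcal N=B$, then $B$ is singly generated.
\end{lem}

\begin{proof}
Let $x,y,z$ be as above. Choose $n$ with $[1]\leq n[z]$ in $\Z_{2^\infty,3^\infty}$, and a nonzero $e_0\in\Z_+$ with $4n[e_0]\leq[1]$ in $\Z$. In the tensor product,
\begin{align*}
4[e_0\otimes1]\leq4n[e_0\otimes z]\leq[1\otimes z].
\end{align*}
Choose $\eta>0$ with $e=(e_0-\eta)_+\neq0$. By Lemmas \ref{L:pack} and \ref{L:null}, $B=\C(\Z,w)$ for some $w\in\overline{eBe}$. Write $w$ as a linear combination of positive elements $w_1,\dotsc,w_4$ of $\overline{eBe}$. By \ref{C1} and Equation \eqref{E:move}, with $C=\Z\otimes\Z_{2^\infty,3^\infty}$, we can move $\operatorname{diag}(w_1,\dotsc,w_4)$ to a positive element $w'\in\overline{(1\otimes z)B(1\otimes z)}$. Set
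\begin{align*}
\mathfrak G=(x+1)+i(1\otimes y-w').
\end{align*}
The positive and negative parts of the imaginary part of $\mathfrak G$ are $1\otimes y$ and $w'$. So $\C(\mathfrak G)$ contains $C$ and $w'$, hence $w$, and hence all of $B$.
\end{proof}

These three lemmas use only that $B$ is separable and contains $\Z\otimes\Z_{2^\infty,3^\infty}$ unitally.

\subsection{Lemmas Using Finite Stable Rank}

The stable rank enters through the next lemma, which is a form of the usual stable range cancellation argument (see \cite{Rie}).

\begin{lem}\label{L:coker}
Let $a,c\in\M_n(A)_+$ and $b\in\M_m(A)_+$ satisfy $ac=0$ and $(n+s)[1]\leq[b]+[c]$. For every $w\in\M_{m,n}(A)$ and $\eps>0$, there is an isometry $V\in\overline{b\M_{m,1}(A)}$ with $\|V^*wa\|<\eps$.
\end{lem}

\begin{proof}
Consider first a row $y\in\M_{1,q}(A)$ with $q>s$. It is arbitrarily close to a row $y'$ whose first $s$ entries form a right invertible row. By column operations, we can make the last entry of $y'$ equal to $1$ and then clear the others. Thus $y'G=(0,\dotsc,0,1)$ for some invertible $G\in\M_q(A)$. If $G_0$ consists of the first $q-1$ columns of $G$, then $U=G_0(G_0^*G_0)^{-1/2}$ is an isometry with $y'U=0$. So there are isometries $U\in\M_{q,q-1}(A)$ with $\|yU\|$ arbitrarily small.

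Now let $Y\in\M_{n,n+s}(A)$ have rows $y_1,\dotsc,y_n$. Apply the preceding paragraph to $y_1$ to obtain $U_1$, then to $y_2U_1$ to obtain $U_2$, and so on. The first column $V_0$ of $U_1\cdots U_n$ is an isometry, and $\|YV_0\|$ can be made arbitrarily small.

By \ref{C1}, there are $T_1\in\overline{b\M_{m,n+s}(A)}$ and $T_2\in\overline{c\M_{n,n+s}(A)}$ with $T_1^*T_1+T_2^*T_2=1$. Take $Y=aw^*T_1+T_2$. The two summands have orthogonal ranges, so both $\|aw^*T_1V_0\|$ and $\|T_2V_0\|$ are at most $\|YV_0\|$. When this is small enough, $|T_1V_0|$ is close to $1$, and $V=T_1V_0|T_1V_0|^{-1}$ is as required.
\end{proof}

The following lemma says, roughly, that a generic matrix has no null vector which a small perturbation could send into its cokernel. The category argument in its proof is that of Fort \cite{Fo}. Baire arguments for tracial quantities play a similar role in \cite{OA} and \cite{ELN2}. Representations are unital and are suppressed from the notation.

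\begin{lem}\label{L:generic}
Let $a\in\M_n(A)$ be a positive contraction, let $\Lambda\in\M_{l,n}(A)$, and let $W\subseteq\M_{m,n}(A)$ be a closed linear subspace. There is $w\in W$ with the following property. Suppose that $A$ is represented on $H$, and that $\zeta\in H^n$, $t\in\M_{1,n}(A)$, and $r\in\M_{q,n}(A)$ are such that
\begin{enumerate}[label=(\alph*)]
\item $a\zeta=\zeta$, $\Lambda\zeta=0$, $w\zeta=0$, and $r\zeta=0$,
\item for every $\eps>0$, there are an isometry $V\in\M_{m,1}(A)$ and a matrix $Y\in\M_{m,q}(A)$ with entries of norm at most one, such that $\|V^*wa\|<\eps$ and $Vt+Yr\in W$. \label{Con:pert}
\end{enumerate}
Then $t\zeta=0$.
\end{lem}

\begin{proof}
The state space $S$ of $\M_n(A)$ is compact and metrizable. For $w\in W$, put
\begin{align*}
K(w)=\{\varphi\in S\mid\varphi(1-a)=\varphi(\Lambda^*\Lambda)=\varphi(w^*w)=0\}.
\end{align*}
For each $O$ in a countable base of $S$, the set $W_O=\{w\mid K(w)\cap\overline O\neq\varnothing\}$ is closed, by compactness. Its boundary is therefore nowhere dense. By the Baire category theorem, we can choose $w$ outside all these boundaries. If $\varphi\in K(w)\cap O$, then $w$ is an interior point of $W_O$. Consequently, whenever $w_i\to w$ in $W$, every $\varphi\in K(w)$ is a limit of states $\varphi_i\in K(w_i)$, defined for large $i$.

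Let $\zeta,t,r$ be as in the statement. We may assume $\|\zeta\|=1$, so that the vector state $\varphi$ of $\zeta$ lies in $K(w)$. Choose $V_i,Y_i$ as in Condition \ref{Con:pert} for $\eps=i^{-2}$, and put
\begin{align*}
w_i=w+\frac1i(V_it+Y_ir)\in W.
\end{align*}
Then $w_i\to w$. Take $\varphi_i\in K(w_i)$ converging to $\varphi$, and realize $\varphi_i$ by a unit vector $\zeta_i\in H_i^n$, for a representation of $A$ on $H_i$. Since $a\zeta_i=\zeta_i$ and $w_i\zeta_i=0$,
\begin{align*}
0=iV_i^*w_i\zeta_i=iV_i^*wa\zeta_i+t\zeta_i+V_i^*Y_ir\zeta_i.
\end{align*}
The first term on the right has norm at most $1/i$. The last tends to zero, because $\|r\zeta_i\|^2=\varphi_i(r^*r)\to\varphi(r^*r)=0$. Hence $\|t\zeta\|^2=\lim_i\varphi_i(t^*t)=\lim_i\|t\zeta_i\|^2=0$.
\end{proof}

Our first application is comparison up to an error which is small in trace.

\begin{lem}\label{L:comp}
Let $a,b\in\M_n(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in\T(A)$. For every $\eps>0$, there is a contraction $v\in\overline{b\M_n(A)a}$ with $\|(1-v^*v)a\|_2<\eps$.
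\end{lem}

\begin{proof}
Replacing $a,b$ by $a\oplus0,b\oplus0$ and $n$ by $n+1$ does not affect the assertion, so we assume that $a$ has a zero row and column. Choose $\eta>0$ with $\eta\sqrt n<\eps/2$, and put
\begin{align*}
a_1=\chi_\eta(a),\qquad a_2=(a-\eta)_+,\qquad c=(\eta/2-a)_+.
\end{align*}
Then $c$ is full, $a_1c=0$, and $d_\tau(b\oplus c)\geq d_\tau(b)+n-d_\tau(a)>n$. By \ref{C2}, there is $k$ with
\begin{align}\label{E:amp}
(kn+s)[1]\leq[b^{(k)}]+[c^{(k)}].
\end{align}
Apply Lemma \ref{L:generic} to $a_1^{(k)}$, $\Lambda=0$, and $W=\{y^{(k)}\mid y\in\overline{b\M_n(A)}\}$, and let $y^{(k)}$ be the resulting element. Put $g=1-a_1+y^*y$.

We claim that $\dim\ker g<k$ in every irreducible representation of $\M_n(A)$. Otherwise, there are an irreducible representation of $A$ on $H$ and linearly independent $\zeta_1,\dotsc,\zeta_k\in H^n$ with $a_1\zeta_j=\zeta_j$ and $y\zeta_j=0$. Fix a nonzero $\xi\in H$. Kadison's transitivity theorem gives $t_1,\dotsc,t_k\in\M_{1,n}(A)$ with $t_i\zeta_j=\delta_{i,j}\xi$. Define rows $t,r_{i,j}\in\M_{1,kn}(A)$ by their action on a block column $\theta=(\theta_1,\dotsc,\theta_k)$:
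\begin{align*}
t\theta=t_1\theta_1,\qquad r_{i,j}\theta=t_i\theta_j-\delta_{i,j}t_1\theta_1.
\end{align*}
Let $r$ be the matrix with the $k^2$ rows $r_{i,j}$. For $\zeta=(\zeta_1,\dotsc,\zeta_k)$, we have $r\zeta=0$ and $t\zeta=\xi$.

By Equation \eqref{E:amp} and Lemma \ref{L:coker}, there are isometries $V$, with blocks $V_1,\dotsc,V_k\in\overline{b\M_{n,1}(A)}$, for which $\|V^*y^{(k)}a_1^{(k)}\|$ is arbitrarily small. For such a $V$, the matrix $(\sum_iV_it_i)^{(k)}$ belongs to $W$, and its $j$th block row is $V_jt+\sum_iV_ir_{i,j}$. It therefore has the form $Vt+Yr$, where each entry of $Y$ is zero or an entry of $V$. Lemma \ref{L:generic} gives $\xi=0$, and this contradiction proves the claim.

Next, fix $\tau\in\T(A)$, and let $p$ be the kernel projection of $g$ in $\mathcal M=\M_n(\pi_\tau(A)'')$. We show that $p=0$. Let $P$ be the standard polynomial of degree $2k$. By the Amitsur--Levitzki theorem, $P$ vanishes on $\M_k$ and does not vanish on $\M_{k+1}$. Given $x_1,\dotsc,x_{2k}\in\M_n(A)$, put
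\begin{align*}
p_j=(1+jg)^{-1},\qquad z_j=P(p_jx_1p_j,\dotsc,p_jx_{2k}p_j).
\end{align*}
In every representation, $p_j$ converges strongly to the kernel projection of $g$. The claim thus shows that $\varphi(z_j^*z_j)\to0$ for every pure state $\varphi$. By Choquet's theorem and dominated convergence, the same holds for every state. Hence $P(px_1p,\dotsc,px_{2k}p)=0$, and since $P$ is multilinear, it vanishes on $p\mathcal Mp$. But the finite von Neumann algebra $\mathcal M$ contains $\Z$ unitally, so it is of type II$_1$, and each of its nonzero corners contains $\M_{k+1}$. Therefore $p=0$.

Since $a_1a_2=a_2$, it follows that $ya_2$ and $a_2$ have the same kernel in every tracial representation. Consider the contractions
\begin{align*}
v_j=ya_2(a_2y^*ya_2+1/j)^{-1/2}\in\overline{b\M_n(A)a}.
\end{align*}
The continuous functions $\tau\mapsto\tau(a_2(1-v_j^*v_j)^2a_2)$ decrease pointwise to zero on $\T(A)$, and the convergence is uniform by Dini's theorem. As $\|a-a_2\|_2<\eps/2$, we may take $v=v_j$ for large $j$.
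\end{proof}

The next lemma is the only place where we use \cite[Theorem 1.2]{ELN2}, which reads as follows. (Comparison is formulated there in the stabilization. By the usual cut-down and compactness argument, it suffices to check it for matrices.)

\begin{qthm}[Elliott, Li, and Niu]
Let $E$ be a separable unital C*-algebra with $\T(E)\neq\varnothing$ and with strict comparison by tracial states. If $\Z$ embeds unitally into $E$, then $E$ is singly generated.
\end{qthm}

\begin{lem}\label{L:tracial}
For every $x\in A$ and $\eps>0$, there is $y\in A$ with $\|x-y\|_2<\eps$ and $\alpha(y)<\eps$.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $\ell^\infty(A)$ by the ideal of sequences with $\|x_k\|_2\to0$, and map $A$ into $Q$ by constant sequences. Every sequence in $\T(A)$ defines a tracial state on $Q$, by taking a limit along a free ultrafilter.

We first show that $Q$ has strict comparison. Let $a,b\in\M_n(Q)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in\T(Q)$, and let $\gamma>0$. Since $\T(Q)$ is compact, there is $\eta>0$ with $\tau(\chi_\gamma(a))<\tau(\chi_\eta(b))$ for all $\tau\in\T(Q)$. Choose positive lifts $(a_k)$ and $(b_k)$. For all large $k$,
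\begin{align*}
\tau(\chi_\gamma(a_k))<\tau(\chi_\eta(b_k)),\qquad\forall\tau\in\T(A),
\end{align*}
since otherwise a limit trace would violate the preceding inequality. For these $k$, we have $d_\tau((a_k-\gamma)_+)<d_\tau(\chi_\eta(b_k))$. Applying Lemma \ref{L:comp} with tolerance $1/k$, we obtain a contraction $v\in\M_n(Q)$ with
\begin{align*}
v^*v(a-\gamma)_+=(a-\gamma)_+,\qquad\chi_{\eta/2}(b)v=v.
\end{align*}
Thus $[(a-\gamma)_+]\leq[b]$ for all $\gamma>0$, and so $[a]\leq[b]$.

Choose $r$ with $r^{-2}<\eps$. Identify $\Z$ with $\Z\otimes\Z$, and take order zero maps $\phi_k\colon\M_r\to\Z\otimes1$ with $\|1-\phi_k(1)\|_2\to0$. They induce a unital order zero map, hence a unital homomorphism, from $\M_r$ to $Q$. Write $e_{i,j}$ for the matrix units and for their images. Then $Q\cong\M_r(Q_0)$, where $Q_0=e_{1,1}Qe_{1,1}$. So $Q_0$ has a tracial state and strict comparison, and it contains the unital copy $e_{1,1}(1\otimes\Z)$ of $\Z$.

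There is a separable unital subalgebra $E\subseteq Q_0$, containing this copy and all the elements $e_{1,i}xe_{j,1}$, such that the numbers
\begin{align*}
\inf_{\|v\|\leq l}\|a-v^*bv\|,\qquad a,b\in\M_n(E)_+,\quad n,l\in\mathbb N,
\end{align*}
are the same whether $v$ ranges over $\M_n(E)$ or over $\M_n(Q_0)$. To construct it, adjoin the entries of approximate minimizers for a countable dense set of pairs $(a,b)$, repeat this countably often, and take the closure. Cuntz comparison in $E$ then agrees with that in $Q_0$. Since tracial states of $Q_0$ restrict to $E$, the algebra $E$ has a tracial state and strict comparison. By the theorem quoted above, $E=\C(g)$ for some $g$.

Consequently, $x$ is within $\eps$, in the norm of $Q$, of a $*$-polynomial in $g$ and the $e_{i,j}$. Lift $g$ to a bounded sequence $g_k\in\overline{\phi_k(e_{1,1})A\phi_k(e_{1,1})}$, and let $y_k$ be the same polynomial in $g_k$ and the $\phi_k(e_{i,j})$. Then $\|x-y_k\|_2<\eps$ for large $k$. Moreover, $y_k\in\C(\Z,g_k)$, so $\alpha(y_k)\leq d(\phi_k(e_{1,1}))^2\leq r^{-2}$.
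\end{proof}

It remains to store an error which is small in trace. The smallness of its support is witnessed by a Cuntz comparison in some matrix algebra over $A$, but we have no control over the area of that witness. Our second application of Lemma \ref{L:generic} replaces it by a witness of arbitrarily small area.

\begin{lem}\label{L:sparse}
Let $N\geq2$ be an integer, and let $a\in A_+$ satisfy $d_\tau(a)<N^{-2}$ for all $\tau\in\T(A)$. If $z\in B$ and $\chi_\eta(a)z=z$ for some $\eta>0$, then $\alpha(z)\leq\alpha(a)+8/N$.
\end{lem}

\begin{proof}
Put $a_1=\chi_\eta(a)$ and $c=(\eta/2-a)_+$. Then $a_1c=0$, and the full element $1\oplus c^{(N^2)}$ satisfies $d_\tau(1\oplus c^{(N^2)})>N^2$ for all $\tau$. By \ref{C2}, there is $k$ such that, with $K=kN^2$,
\begin{align}\label{E:witness}
(K+s)[1]\leq k[1]+[c^{(K)}].
\end{align}
Put $m=kN$. Let $L\geq1$ be an arbitrary integer, put $R=LN$, and choose an $R$-frame $(f;u_1,\dotsc,u_R)$. Write $S_j=(u_j^*)^{(K)}$, so that $\sum_jS_j^*S_j=1$. Let $\Lambda\in\M_{LK,K}(\Z)$ have the block rows
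\begin{align*}
\sum_{j=1}^Rj^\nu S_j,\qquad0\leq\nu\leq L-1.
\end{align*}
Let $W\subseteq\M_{Rm,K}(A)$ consist of the matrices with $R$ block rows, each of size $m\times K$, whose $j$th block has its entries in $\overline{fAu_j^*}$. Apply Lemma \ref{L:generic} to $a_1^{(K)}$, $\Lambda$, and $W$ to obtain $w\in W$. We claim that
\begin{align*}
X=\begin{bmatrix}1-a_1^{(K)}\\ \Lambda\\ w\end{bmatrix}
\end{align*}
is left invertible.

If not, some pure state vanishes on $X^*X$. Hence there are an irreducible representation of $A$ on $H$ and a nonzero $\zeta\in H^K$ with $X\zeta=0$. The vectors $S_j\zeta$ are not all zero, and any $L$ columns of the Vandermonde matrix $[j^\nu]$ are linearly independent. Since $\Lambda\zeta=0$, more than $L$ of these vectors are nonzero. Fix a set $I$ of $L$ indices $j$ with $S_j\zeta\neq0$, and fix a nonzero $\xi\in H$. By Kadison's transitivity theorem, there are $t_j\in\M_{1,K}(A)S_j$ with $t_j\zeta=\xi$, for $j\in I$. Let $t$ be one of the $t_j$, and let $r$ have the rows $t_j-t$, $j\in I$. Then $r\zeta=0$ and $t\zeta=\xi$.

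Let $b\in\M_{Rm}(\Z)$ be block diagonal, with $j$th block $f^{(m)}$ for $j\in I$ and $0$ otherwise. Since $d(b)=2Lm/R=2k$, strict comparison in $\Z$ gives $k[1]\leq[b]$. By Equation \eqref{E:witness} and Lemma \ref{L:coker}, there are isometries $V\in\overline{b\M_{Rm,1}(A)}$ with $\|V^*wa_1^{(K)}\|$ arbitrarily small. The blocks $V_j$ of such a $V$ have entries in $\overline{fA}$ and vanish for $j\notin I$. The matrix with $j$th block
\begin{align*}
V_jt_j=V_jt+V_j(t_j-t)\quad(j\in I),\qquad0\quad(j\notin I)
\end{align*}
therefore lies in $W$, and it has the form $Vt+Yr$ required in Lemma \ref{L:generic}. That lemma gives $\xi=0$, and this contradiction proves the claim.

Now choose a $K$-frame $(g;u'_1,\dotsc,u'_K)$, and let $\theta\in\M_{K,1}(B)$ have the entries $\theta_i=zu'_i$. Then
\begin{align*}
z=\sum_{i=1}^K\theta_iu_i'^*,\qquad\theta=(X^*X)^{-1}X^*(X\theta),\qquad(1-a_1^{(K)})\theta=0.
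\end{align*}
Thus $z$ belongs to the algebra generated by $\Z$, $a$, and the entries of $w$, $\Lambda\theta$, and $w\theta$. The $LK$ entries of $\Lambda\theta$ and the $Rm$ entries of $w\theta$ lie in $\overline{fBg}$, and $d(f)d(g)=4/(RK)$. Each of the $RmK$ entries of $w$ lies in some $\overline{fBu_ju_j^*}$, and so has area at most $4/R^2$. Altogether,
\begin{align*}
\alpha(z)\leq\alpha(a)+\frac{4L}{R}+\frac{4m}{K}+\frac{4mK}{R}=\alpha(a)+\frac8N+\frac{4mK}{LN}.
\end{align*}
Since $m$ and $K$ do not depend on $L$, the result follows on letting $L\to\infty$.
\end{proof}

\begin{lem}\label{L:error}
For every $\eps>0$, there is $\delta>0$ with the following property. If $x\in A$ satisfies $\|x\|_2<\delta$ and $z\in B$ is a contraction, then there is $y\in B$ with $\|xz-y\|<\eps$ and $\alpha(y)<\eps$.
\end{lem}

\begin{proof}
Choose an integer $M\geq2$ with $12/M<\eps$, put $N=M^2$, and choose $\delta$ with $16M\delta^2/\eps^2<N^{-2}$. Given $x$ and $z$, put $x_0=\chi_{\eps/2}(|x^*|)x$. Then $\|x-x_0\|\leq\eps/2$, and Chebyshev's inequality gives $d_\tau(x_0x_0^*)\leq16\delta^2/\eps^2$ for all $\tau$.

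Let $(f;u_1,\dotsc,u_M)$ be an $M$-frame, and put
\begin{align*}
a=\sum_{i=1}^Mu_i^*x_0x_0^*u_i\in\overline{fAf}.
\end{align*}
Then $\alpha(a)\leq4/M^2$ and $d_\tau(a)<N^{-2}$ for all $\tau$. The elements $z_i=\chi_{2\eta}(a)u_i^*x_0z$ satisfy $\chi_\eta(a)z_i=z_i$, so $\alpha(z_i)\leq12/M^2$ by Lemma \ref{L:sparse}. Hence $y=\sum_iu_iz_i$ has area at most $12/M$. Since $u_i^*x_0\in\overline{aA}$, we have $y\to x_0z$ as $\eta\to0$. For small $\eta$, this gives $\|xz-y\|<\eps$.
\end{proof}

\subsection{Main Results}

\begin{thm}\label{T:main}
Every separable unital C*-algebra with a $\Z$-core is singly generated.
\end{thm}

\begin{proof}
By Lemma \ref{L:single}, it is enough to prove that $\mathcal N=B$.

Let $x\in A$ and $\eps>0$, and take $\delta$ from Lemma \ref{L:error}. Lemma \ref{L:tracial} gives $y_1\in A$ with $\|x-y_1\|_2<\delta$ and $\alpha(y_1)<\eps$. Lemma \ref{L:error} then gives $y_2$ with $\|x-y_1-y_2\|<\eps$ and $\alpha(y_2)<\eps$. Thus $A\subseteq\mathcal N$, and $\alpha(A)=0$ by Lemma \ref{L:null}.

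Now let $x\in B$ be a contraction with $hx=xh'$, as in Condition \ref{Con:gen} of Definition \ref{D:core}. Then $g(h)x=xg(h')$ for every continuous function $g$. Let $0<\eps<1$, and choose $e\in\Z_+$ with $d(e)=\eps$. All sufficiently short intervals have spectral measure less than $\eps$ for $h$, simultaneously for all $\tau\in\T(A)$. Otherwise, a limit of traces would give $h$ an atom. We can therefore choose nonnegative continuous functions $g_1,\dotsc,g_n$ on an interval containing the spectra of $h$ and $h'$, such that
\begin{align*}
\sum_lg_l^2=1,\qquad g_lg_{l'}=0\quad(|l-l'|\geq2),\qquad d_\tau(g_l(h))<\eps\quad(\tau\in\T(A)).
\end{align*}
Take $\delta$ from Lemma \ref{L:error} for the tolerance $\eps/n$. By Lemma \ref{L:comp}, there are contractions $v_l\in\overline{eA}$ with $\|(1-v_l^*v_l)g_l(h)\|_2<\delta$. Put $x_l=v_lg_l(h)xg_l(h')$. Since $x=\sum_lg_l(h)xg_l(h')$,
\begin{align}\label{E:split}
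x=\sum_{l=1}^nv_l^*x_l+\sum_{l=1}^n(1-v_l^*v_l)g_l(h)\cdot xg_l(h').
\end{align}

The two elements $\sum_{l\text{ odd}}x_l$ and $\sum_{l\text{ even}}x_l$ lie in $\overline{eB}$, so each has area at most $\eps$. We recover $x_l$ from one of them by multiplying on the right by $g_l(h')^{1/j}\in A$ and letting $j\to\infty$. As $\alpha(A)=0$, the first sum in Equation \eqref{E:split} has area at most $2\eps$. By Lemma \ref{L:error}, the second sum is within $\eps$ of an element of area less than $\eps$. Hence $x\in\mathcal N$. Since $A$ and these elements generate $B$, we conclude that $\mathcal N=B$.
\end{proof}

Taking $A=B$, and using \cite{H} for the last assertion, we obtain the result stated in the introduction.

\begin{cor}\label{C:main}
Let $A$ be a separable unital C*-algebra of finite stable rank into which $\Z$ embeds unitally. If the quasitraces of $A$ are traces, then $A$ is singly generated. In particular, this holds if $A$ is exact.
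\end{cor}

\begin{cor}\label{C:rc}
Let $A$ be a separable unital C*-algebra with $\T(A)\neq\varnothing$ into which $\Z$ embeds unitally. Suppose that there is $\rho\geq0$ such that $[a]\leq[b]$ whenever $d_\tau(a)+\rho<d_\tau(b)$ for all $\tau\in\T(A)$. Then $A$ is singly generated.
\end{cor}

\begin{proof}
The hypothesis on quasitraces was used only to obtain a tracial state and \ref{C2}. Here \ref{C2} follows directly from comparison, since the lower semicontinuous function $\tau\mapsto d_\tau(c)$ attains its minimum. So it suffices to bound the stable rank.

Let $s>\rho+2$ be an integer, let $x\in\M_{s,1}(A)$, and let $\eps>0$. The element $b=(\eps-|x^*|)_+\in\M_s(A)$ has $d_\tau(b)\geq s-1>1+\rho$. By \ref{C1}, there is an isometry $V\in\overline{b\M_{s,1}(A)}$. The ranges of $V$ and $x_0=\chi_{2\eps}(|x^*|)x$ are orthogonal. Hence $x_0+\eps V$ is left invertible, and it is within $3\eps$ of $x$.
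\end{proof}

\begin{cor}\label{C:cross}
Let $B$ have a $\Z$-core; for instance, let $B$ have an AF-action or be a Villadsen algebra of the first type. Let $C$ be separable and unital, and let a countable discrete group $G$ act on $B\otimes C$. Then the full and reduced crossed products $(B\otimes C)\rtimes G$ are singly generated.
\end{cor}

\begin{proof}
The examples have $\Z$-cores by \cite{LNR} and Lemma \ref{L:AF}. By Lemma \ref{L:tensor}, we may assume $C=\mathbb C$. We compute areas in the crossed product, where $\alpha(B)=0$ by the proof of Theorem \ref{T:main}. Let $v$ be one of the unitaries implementing the action, and let $(f;u_1,\dotsc,u_R)$ be an $R$-frame. Since $v^*\Z v\subseteq B$, we have $u_j^*v\in\overline{fvB}$. Thus $v=\sum_ju_ju_j^*v\in\C(B,fv)$, and $\alpha(v)\leq2/R$ for every $R$. Lemmas \ref{L:null} and \ref{L:single} now apply to the crossed product.
\end{proof}

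\section{An Algebra Containing $\Z$ Which Is Not Finitely Generated}\label{S:ex}

One might hope that a unital embedding of $\Z$ is by itself enough for single generation. The following theorem shows that it is not. In particular, neither the commutation condition in Definition \ref{D:AF} nor the comparison hypothesis of \cite{ELN2} can simply be deleted. The construction uses Goodearl's method of obtaining simplicity \cite{G}. The obstruction is the Borsuk--Ulam estimate for the width of a ball, familiar from the theory of mean dimension \cite{Gr}. A W*-bundle which is not finitely generated has been constructed by Hayes (see \cite[Section 1]{ELN2}).

\begin{thm}\label{T:ex}
There is a simple separable unital C*-algebra with a tracial state which contains an infinite-dimensional UHF algebra, and hence $\Z$, unitally and is not finitely generated.
\end{thm}

\begin{proof}
Let $\mathcal X_L$ be the set of sequences $X=(X_1,X_2,\dotsc)$ of contractions in $\M_L$. Consider the free unital $*$-algebra on the entries of a sequence of $L\times L$ matrices of indeterminates, which we call the generic matrices. Since $\M_{Ll}=\M_L(\M_l)$, each $X\in\mathcal X_{Ll}$ defines a representation $\pi_X$ of this algebra in $\M_l$. Let $D_L$ be its Hausdorff completion for the supremum of the seminorms $\|\pi_X(\cdot)\|$, over all $l$ and $X$. This is a separable, unital, residually finite-dimensional C*-algebra. Cutting the generic $Ll\times Ll$ matrices into $l\times l$ blocks defines a unital homomorphism $\iota\colon D_L\to\M_l(D_{Ll})$. It is well defined because its composition with each $\mathrm{id}\otimes\pi_X$ is one of the defining representations of $D_L$.

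We construct algebras $B_n=\M_{r_n}(D_{L_n})$ inductively, starting with $r_1=L_1=1$, and we fix a dense sequence in each as it is constructed. Let $F_n\subseteq B_n$ consist of the images of the first $n$ terms of the sequences in $B_1,\dotsc,B_n$. Choose a unital representation $\pi_n\colon D_{L_n}\to\M_{k_n}$ such that
\begin{align*}
\|(\mathrm{id}\otimes\pi_n)(b)\|\geq\tfrac12\|b\|,\qquad\forall b\in F_n.
\end{align*}
Put $l_n=4^nk_n$, $L_{n+1}=L_nl_n$, and $r_{n+1}=r_n(l_n+k_n)$. Let $\phi_n\colon B_n\to B_{n+1}$ be the amplification of
\begin{align*}
D_{L_n}\ni x\mapsto\operatorname{diag}(\iota(x),\pi_n(x))\in\M_{l_n+k_n}(D_{L_{n+1}}),
\end{align*}
and let $B$ be the inductive limit. Note that $r_n/L_n\leq\prod_i(1+4^{-i})<2$.

The scalar matrix algebras $\M_{r_n}$ generate a unital UHF subalgebra of $B$. Since every $B_n$ has a tracial state, so does $B$. Let $J$ be a proper closed ideal of $B$. The quotient map is isometric on each $\M_{r_n}$. For $b\in F_n$, a corner of $\phi_n(b)$ is a scalar matrix of norm at least $\|b\|/2$. Hence $\|b+J\|\geq\|b\|/2$ on a dense subset of $B$, and $J=0$. So $B$ is simple.

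Let $x_1,x_2,\dotsc$ be the canonical generators of $B_1=D_1$, and use the same names for their images. For $X\in\mathcal X_{L_n}$, the character $\pi_X$ of $D_{L_n}$ induces a representation $\rho_X\colon B_n\to\M_{r_n}$. By induction on $n$, after a fixed permutation of the basis,
\begin{align}\label{E:block}
\rho_X(x_j)=X_j\oplus C_{n,j},
\end{align}
where $C_{n,j}$ does not depend on $X$.

Suppose that $B$ is generated by $m$ elements, and put $k=4m+1$. Then there are $n$, elements $y_1,\dotsc,y_m\in B_n$, and $*$-polynomials $P_j$ such that, in $B_n$,
\begin{align}\label{E:poly}
\|x_j-P_j(y_1,\dotsc,y_m)\|<1,\qquad1\leq j\leq k.
\end{align}
The sequences $X\in\mathcal X_{L_n}$ with $X_j=0$ for $j>k$ and $\max_j\|X_j\|=1$ form the unit sphere of a real normed space of dimension $2kL_n^2$. The continuous map $X\mapsto(\rho_X(y_1),\dotsc,\rho_X(y_m))$ takes values in a real vector space of dimension $2mr_n^2<2kL_n^2$. By the Borsuk--Ulam theorem, it takes the same value at some pair of points $X,-X$ of the sphere. Equations \eqref{E:block} and \eqref{E:poly} then give
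\begin{align*}
2\|X_j\|=\|\rho_X(x_j)-\rho_{-X}(x_j)\|<2,\qquad1\leq j\leq k,
\end{align*}
which contradicts $\max_j\|X_j\|=1$.
\end{proof}

\end{document}
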